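\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\sm}{\smallsetminus}
\newcommand{\N}{\mathbb N}
\newcommand{\diam}{\operatorname{diam}}

\title{On hyperbolic groups with locally $k$-connected boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the boundary of a non-elementary hyperbolic group is locally
$k$-connected if and only if the complement of each of its points is
$k$-connected. This answers a question of Barrett, and extends to every $k$ the
theorems of Bestvina and Mess ($k=0$) and of Barrett ($k=1$). It is even enough
that the homotopy groups of these complements be countable up to degree $k$.
We also show that local $k$-connectivity is always witnessed by a single sphere of
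the Cayley graph, so that it can be recognized by a partial algorithm.

\vspace{0.1cm}
\noindent {\bf Keywords:} hyperbolic group, Gromov boundary, local
$k$-connectivity, absolute neighborhood retract, Baire category.

\vspace{0.1cm}
\noindent {\bf MSC Subject:} 20 F 67, 20 F 10, 55 Q 52, 54 H 05.
\end{abstract}

\maketitle

\section{Introduction}

A non-empty space $Y$ is {\em $k$-connected} if every map $S^i\to Y$ with
$0\leq i\leq k$ extends to the disk $D^{i+1}$. All maps in this paper are
continuous.

\begin{definition}
The space $Y$ is {\em locally $k$-connected at $y$} if every neighborhood $U$ of
$y$ contains a neighborhood $V$ of $y$ such that every map $S^i\to V$ with
$0\leq i\leq k$ is null-homotopic in $U$. It is {\em locally $k$-connected} if
this holds at all points.
\end{definition}

For metric spaces there is a quantitative version.

\begin{definition}
Let $\Lambda\geq 1$. A metric space $Y$ has property $C_i(\Lambda)$ if every map
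$S^i\to Y$ whose image has diameter $t\leq 1/\Lambda$ extends to a map
$D^{i+1}\to Y$ whose image has diameter at most $\Lambda t$. We call $Y$
{\em linearly locally $k$-connected} if, for some $\Lambda$, it has
$C_i(\Lambda)$ for all $0\leq i\leq k$.
\end{definition}

Let $G$ be a non-elementary word hyperbolic group, and let $\partial G$ be its
boundary with a visual metric. Bestvina and Mess \cite{BM} proved that
$\partial G$ is locally connected when the complement of every point is
connected. Bowditch and Swarup \cite{Bo,Sw} showed that this hypothesis holds for
all one-ended $G$, and Bonk and Kleiner \cite{BK} improved the conclusion to a
linear one. Barrett \cite{Ba} went one dimension higher: for one-ended $G$, the
boundary is locally simply connected if and only if the complement of every point
is simply connected. He then asked (\cite{Ba}, Question 6.3) whether
$\partial G$ must be locally $k$-connected when all these complements are
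$k$-connected.

Our first result gives a positive answer for every $k$, under a weaker hypothesis
and with a stronger conclusion.

\begin{theorem}\label{main}
Let $G$ be a non-elementary hyperbolic group and let $k\geq 0$. The following are
equivalent:
\begin{enumerate}
\item $\partial G\sm\{\xi\}$ is $k$-connected for every $\xi\in\partial G$;
\item $\pi_i(\partial G\sm\{\xi\},\eta)$ has cardinality less than
$2^{\aleph_0}$ for all $\xi\neq\eta$ and $0\leq i\leq k$;
\item $\partial G$ is linearly locally $k$-connected;
\item $\partial G$ is locally $k$-connected.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus either the homotopy groups of all punctured boundaries vanish up to degree
$k$, or one of them has the cardinality of the continuum.
\end{remark}

The difficulty is that (1) provides one null-homotopy for each sphere, with no
control on how closely it approaches the puncture. We obtain this control, in all
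degrees at once, from a Baire category argument. The method is the one by which
Pawlikowski \cite{Paw} reproved Shelah's theorem \cite{Sh} on fundamental groups
of Peano continua; see \cite{GH} for a version of that theorem for higher homotopy
groups. The group action then carries the control to all small scales.

The proofs in \cite{BM} and \cite{Ba} go through combinatorial conditions on the
spheres of the Cayley graph. The condition $\ddagger$ of \cite{BM} also underlies
Gerasimov's algorithm for detecting one-endedness (see \cite{DG}). In
Section~\ref{finite} we define, for every $k$, a condition $\ddagger_k(r,n)$ which
involves only the sphere of radius $n$.

\begin{theorem}\label{algo}
Let $k\geq 0$.
\begin{enumerate}
\item The boundary of a non-elementary hyperbolic group is locally $k$-connected
if and only if $\ddagger_k(r,n)$ holds for some $r$ and $n$.
\item There is an algorithm which takes as input $k$ and a finite presentation of
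a non-elementary hyperbolic group $G$, and halts if and only if $\partial G$ is
locally $k$-connected.
\end{enumerate}
\end{theorem}

For comparison, no algorithm decides whether $\partial G$ is simply connected
\cite{Un}. Taking $k$ large, we obtain a description of the boundaries which are
absolute neighborhood retracts (abbreviated ANR).

\begin{corollary}\label{anr}
The boundary of a non-elementary hyperbolic group $G$ is an ANR if and only if
$\partial G\sm\{\xi\}$ is contractible for every $\xi$. There is an algorithm
which halts on a finite presentation of such a group exactly when $\partial G$ is
an ANR.
\end{corollary}

Our results do not settle a second question of Barrett (\cite{Ba}, Question 6.1),
namely whether a simply connected boundary can fail to be locally simply
connected. By Theorem~\ref{main}, such a boundary would have a point whose
complement has a fundamental group of cardinality $2^{\aleph_0}$.

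\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries on hyperbolic groups}\label{prelim}

Fix a finite presentation of the non-elementary hyperbolic group $G$. Write $|x|$
for the word length, $\Sigma_n$ for the set of elements of length $n$, and
$(x|y)$ for the Gromov product based at the identity, extended to
$G\cup\partial G$. Note that $(x|y)\leq |x|$ when $x\in G$.

We fix an integer $\delta\geq1$ and say that $x\in G$ {\em lies under}
$\xi\in\partial G$ if $(x|\xi)\geq |x|-\delta$. When $\delta$ is a large enough
universal multiple of a positive hyperbolicity constant, the following hold.

\begin{itemize}
\item[(H1)] $(x|z)\geq\min\{(x|y),(y|z)\}-\delta$ for all
$x,y,z\in G\cup\partial G$.
\item[(H2)] For $x\in G$ and distinct $\eta,\eta'\in\partial G$, the number
$(x^{-1}\eta|x^{-1}\eta')$ differs from
$(\eta|\eta')+|x|-(x|\eta)-(x|\eta')$ by at most $\delta$.
\item[(H3)] For every $\xi\in\partial G$ and every $n$, some point of $\Sigma_n$
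lies under $\xi$. Every point of $G$ lies under some point of $\partial G$.
\item[(H4)] With $\lambda=10\delta$, there is a metric $d$ inducing the topology
of $\partial G$ such that
$\frac12\,2^{-(\xi|\eta)/\lambda}\leq d(\xi,\eta)\leq 2^{-(\xi|\eta)/\lambda}$.
\end{itemize}

For (H1) and (H4) see \cite{BH}, III.H.3.17 and III.H.3.21. The formula in (H2)
is an identity for points of $G$, and it passes to the boundary with a bounded
error. For the first half of (H3), take a point on a geodesic ray from $1$ to
$\xi$. The second half is in \cite{BM}. To see that its constant is universal,
take a bi-infinite geodesic through $x$ (see e.g. \cite{FGO}). By slimness of
ideal triangles, a ray from $1$ to one of its two endpoints passes close to $x$.

A hyperbolicity constant can be computed from the presentation \cite{Pap}, hence
so can $\delta$. Any two visual metrics are bi-Lipschitz to powers of each other,
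so condition (3) of Theorem~\ref{main} may be checked for $d$. We write
$B(\xi,t)$ for open balls of $d$, and we put $L=16$ throughout.

The next lemma is a form of the well-known self-similarity of the boundary, which
goes back to Sullivan.

\begin{lemma}\label{zoom}
Let $\xi\in\partial G$ and $0<u\leq1$. Put $m(\eta)=\max\{u,d(\xi,\eta)\}$. There
is $g\in G$ such that, for all $\eta,\eta'\in\partial G$,
\begin{equation}\label{Z}
\frac1L\,\frac{u\,d(\eta,\eta')}{m(\eta)m(\eta')}\leq d(g\eta,g\eta')\leq
L\,\frac{u\,d(\eta,\eta')}{m(\eta)m(\eta')}.
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] $g$ is $(L/u)$-Lipschitz;
\item[(b)] if $d(\xi,\eta)\geq u$, then $d(g\xi,g\eta)\geq 1/L$;
\item[(c)] $d(\eta,\eta')\leq Lu\,d(g\eta,g\eta')$ for
$\eta,\eta'\in B(\xi,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n\geq0$ with $u\leq 2^{-n/\lambda}\leq 2u$, and choose $x\in\Sigma_n$
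lying under $\xi$. Put $g=x^{-1}$ and $h(\eta)=\min\{n,(\xi|\eta)\}$. By (H1) we
have $(x|\eta)\geq h(\eta)-2\delta$ and $(\xi|\eta)\geq (x|\eta)-2\delta$. Since
also $(x|\eta)\leq n$, this gives $|(x|\eta)-h(\eta)|\leq2\delta$. Therefore, by
(H2),
\[
\bigl|(g\eta|g\eta')-(\eta|\eta')-n+h(\eta)+h(\eta')\bigr|\leq5\delta=\lambda/2
\]
for $\eta\neq\eta'$. By (H4) we have
$m(\eta)\leq 2^{-h(\eta)/\lambda}\leq 2m(\eta)$. Exponentiating, we find that the
ratio of $d(g\eta,g\eta')$ to $u\,d(\eta,\eta')/(m(\eta)m(\eta'))$ lies between
$1/(8\sqrt2)$ and $4\sqrt2$. This proves (\ref{Z}), of which (a), (b) and (c) are
special cases.
\end{proof}

\subsection{Null-homotopies which stay away from the puncture}

The main step does not involve the group.

\begin{proposition}\label{baire}
Let $Y$ be a separable, locally compact, locally path connected metric space, let
$y\in Y$ and let $i\geq1$. Suppose that $\pi_i(Y,y)$ has cardinality less than
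$2^{\aleph_0}$. Then there are a neighborhood $U$ of $y$ and a compact set $K$
with $U\subset K\subset Y$, such that every map $S^i\to U$ is null-homotopic in
$K$.
\end{proposition}

What matters is that one compact set serves for all the spheres. The proof is
given in \S\ref{proofbaire}. We first draw the consequence that we need.

\begin{lemma}\label{uniform}
Assume condition (2) of Theorem~\ref{main}. There is $s\in(0,1)$ with the
following property. If $d(\xi,\zeta)\geq1/L$ and $0\leq i\leq k$, then every map
$S^i\to B(\xi,s)$ extends to a map $D^{i+1}\to\partial G\sm B(\zeta,s)$.
\end{lemma}

\begin{proof}
The components of $\partial G$ correspond to the ends of $G$, and a
non-elementary group has either one end or $2^{\aleph_0}$ ends. Hence the case
$i=0$ of (2) shows that $G$ is one-ended. By \cite{BM,Bo,Sw} the boundary is then
a locally connected continuum, so it is locally path connected.

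Let $\xi\neq\zeta$. We claim that there is $t>0$ such that every map
$S^i\to B(\xi,2t)$ with $i\leq k$ extends to a map
$D^{i+1}\to\partial G\sm B(\zeta,2t)$. For $i=0$ this follows from local path
connectivity. For $1\leq i\leq k$, apply Proposition~\ref{baire} to
$Y=\partial G\sm\{\zeta\}$ and $y=\xi$, and note that $K$ is at positive distance
from $\zeta$.

The conclusion of the lemma therefore holds, with any $s\leq t$, for all pairs in
$B(\xi,t)\times B(\zeta,t)$. Finitely many of these products cover the compact
set of pairs at distance at least $1/L$. Take $s<1$ smaller than all the
corresponding numbers $t$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

The implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$ are immediate.

Assume (2). Let $s$ be given by Lemma~\ref{uniform}, and let
$D=\diam\partial G$, so that $0<D\leq1$. Consider a map $f:S^i\to\partial G$ with
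$i\leq k$, whose image has diameter $t$, where $0<t\leq sD/(4L)$. Choose $\xi$ in
the image of $f$, and choose $\xi'$ with $d(\xi,\xi')\geq D/2$. Apply
Lemma~\ref{zoom} at $\xi$ with
\[ u=2Lt/s\leq D/2, \]
and put $\zeta=g\xi'$. By (b) we have $d(g\xi,\zeta)\geq1/L$, and by (a) the image
of $g\circ f$ lies in $B(g\xi,s)$. Hence $g\circ f$ extends to a map
$F:D^{i+1}\to\partial G\sm B(\zeta,s)$.

The map $g^{-1}\circ F$ extends $f$. If $\eta$ is in its image, then (\ref{Z})
gives
\[
s\leq d(g\eta,g\xi')\leq L\,\frac{uD}{m(\eta)\,D/2}=\frac{2Lu}{m(\eta)} .
\]
Thus $d(\xi,\eta)\leq m(\eta)\leq 4L^2t/s^2$. We conclude that $\partial G$ has
$C_i(\Lambda)$ for all $i\leq k$, with $\Lambda=\max\{8L^2/s^2,\,4L/(sD)\}$. This
proves (3).

Assume now (4). By compactness there is $t_0>0$ such that every map
$S^i\to\partial G$ with $i\leq k$ and image of diameter less than $t_0$ has an
extension to $D^{i+1}$ with image of diameter less than $1/L$. Let
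$f:S^i\to\partial G\sm\{\xi\}$, and let $t>0$ be the distance from $\xi$ to its
image. Apply Lemma~\ref{zoom} at $\xi$, with $u\leq t$ so small that
$Lu/t^2<t_0$. By (\ref{Z}) the image of $g\circ f$ has diameter less than $t_0$.
So $g\circ f$ has an extension $F$ with image of diameter less than $1/L$. By (b),
this image cannot contain $g\xi$. Then $g^{-1}\circ F$ is a null-homotopy of $f$
in $\partial G\sm\{\xi\}$. This proves (1), and Theorem~\ref{main} follows.

\subsection{Proof of Proposition \ref{baire}}\label{proofbaire}

We use three facts about a non-empty perfect Polish space $Z$ (see \cite{Ke},
21.6, 8.26, 8.41 and 19.1).
\begin{itemize}
\item Analytic sets have the Baire property. In particular, a non-meager analytic
set is comeager in some non-empty open set.
\item (Kuratowski--Ulam) A non-meager subset of $Z\times Z$ with the Baire
property has a non-meager section.
\item (Mycielski) If an equivalence relation on $Z$ is meager in $Z\times Z$, then
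there is a Cantor set of pairwise inequivalent points.
\end{itemize}

Choose compact neighborhoods $K_1\subset K_2\subset\cdots$ of $y$ such that every
compact subset of $Y$ lies in one of them. Choose path connected open
neighborhoods $U_n\subset K_1$ of $y$ with $\diam U_n\leq1/n$, for
$n\in\N=\{1,2,\ldots\}$.

Suppose that the proposition is false. Then for each $n$ some map $S^i\to U_n$ is
not null-homotopic in $K_n$. As $U_n$ is path connected, we may take this map to
be based at $y$. Writing $I=[0,1]$, we obtain maps
\[
f_n:(I^i,\partial I^i)\to(U_n,y)\quad\text{with}\quad
[f_n]\neq1\ \text{ in }\ \pi_i(K_n,y).
\]

For $A\subset\N$ define $f_A:(I^i,\partial I^i)\to(K_1,y)$ as follows. On the slab
$[2^{-n},2^{1-n}]\times I^{i-1}$ it is the rescaled map $f_n$ if $n\in A$, and the
constant $y$ if $n\notin A$. On $\{0\}\times I^{i-1}$ it is equal to $y$. Since
$\diam U_n\to0$, each $f_A$ is continuous. For the same reason $A\mapsto f_A$ is
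continuous from the Cantor set $Z=2^{\N}$ to the space $C(I^i,K_1)$ with the
uniform metric.

Let $E_m\subset Z\times Z$ be the set of pairs $(A,B)$ such that $f_A$ and $f_B$
are homotopic in $K_m$ relative to $\partial I^i$. It is the projection of a
closed subset of the Polish space $Z\times Z\times C(I^i\times I,K_m)$, so it is
analytic. Every homotopy has compact image. Hence the analytic set
$E=\bigcup_mE_m$ is the equivalence relation given by $[f_A]=[f_B]$ in
$\pi_i(Y,y)$.

By hypothesis $E$ has fewer than $2^{\aleph_0}$ classes, so it is not meager by
Mycielski's theorem. Therefore some $E_m$ is not meager. By the Kuratowski--Ulam
theorem there is $B\in Z$ such that the analytic set
\[ T=\{A\in Z:\ (A,B)\in E_m\} \]
is not meager. Thus $T$ is comeager in a basic open set $O$, which is defined by
prescribing $A\cap\{1,\ldots,n_0\}$ for some $n_0$.

Fix $n>\max\{m,n_0\}$. The map $A\mapsto A\,\triangle\,\{n\}$ is a homeomorphism
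of $O$, so $T\cap O$ meets its image under this map. Hence there is $A$ with
$n\notin A$ such that both $A$ and $A\cup\{n\}$ belong to $T$. In particular
$[f_A]=[f_{A\cup\{n\}}]$ in $\pi_i(K_m,y)$.

Cut $I^i$ along the two hyperplanes which bound the $n$-th slab. In the group
$\pi_i(K_m,y)$ this gives
\[ [f_A]=a\,b,\qquad [f_{A\cup\{n\}}]=a\,[f_n]\,b, \]
with the same elements $a$ and $b$. It follows that $[f_n]=1$ in $\pi_i(K_m,y)$.
Since $K_m\subset K_n$, this contradicts the choice of $f_n$, and the proposition
is proved.

\section{Proof of Theorem \ref{algo}}\label{finite}

\subsection{Preliminaries on spheres of the Cayley graph}

For $x,y\in\Sigma_n$ put $\rho(x,y)=2^{-(x|y)/\lambda}$. This is an increasing
function of the word distance between $x$ and $y$, and
$\rho(x,x)=2^{-n/\lambda}$. Suppose that $x$ and $y$ lie under $\xi$ and $\eta$
respectively. By (H1) we have $(\xi|\eta)\geq(x|y)-3\delta$ and
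$(x|y)\geq\min\{n,(\xi|\eta)\}-3\delta$. Hence
\begin{equation}\label{compare}
d(\xi,\eta)\leq L\rho(x,y),\qquad
\rho(x,y)\leq L\max\{d(\xi,\eta),2^{-n/\lambda}\}.
\end{equation}

For $x\in\Sigma_n$ and $a,b\geq2^{-n/\lambda}$ we define a finite simplicial
complex $P_a(x,b)$. Its vertices are the points $y\in\Sigma_n$ with
$\rho(x,y)\leq b$. A set of vertices spans a simplex when $\rho\leq a$ on all its
pairs. Thus $P_a(x,b)$ is a Rips complex of a piece of $\Sigma_n$.

\begin{definition}\label{ddag}
Put $R=1/(4L^2)$. Given a power $r\leq R$ of $1/2$ and an integer $n\geq1$, put
\[ \theta=\Bigl(\frac{r}{16L^4}\Bigr)^{k+1},\qquad
\varepsilon=L\,2^{-n/\lambda}. \]
Condition $\ddagger_k(r,n)$ holds if $\varepsilon\leq\theta$ and, for every
$x\in\Sigma_n$, the inclusion of the $k$-skeleton of $P_\varepsilon(x,r)$ into
$P_\theta(x,R)$ is null-homotopic.
\end{definition}

We will use the classical extension over skeleta in the following form.

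\begin{lemma}\label{extend}
Suppose that $\partial G$ has $C_j(\Lambda)$ for all $0\leq j<i$. Let $T$ be a
finite simplicial complex and $T_0$ a subcomplex containing all its vertices. Let
$F:T_0\to\partial G$ satisfy $\diam F(\tau\cap T_0)\leq\beta$ for every simplex
$\tau$ of $T$, where $(3\Lambda)^i\beta\leq1$. Then $F$ extends to
$T_i=T_0\cup T^{(i)}$ in such a way that
$\diam F(\tau\cap T_i)\leq(3\Lambda)^i\beta$ for every $\tau$.
\end{lemma}

\begin{proof}
Let $j<i$ and suppose that $F$ is defined on $T_j$, with the bound
$\beta_j=(3\Lambda)^j\beta$. Since $\beta_j\leq1/\Lambda$, property
$C_j(\Lambda)$ extends $F$ over each remaining $(j+1)$-simplex, with image of
diameter at most $\Lambda\beta_j$. Every point of $F(\tau\cap T_{j+1})$ is then
within $\Lambda\beta_j$ of the image of a vertex of $\tau$. So this set has
diameter at most $(2\Lambda+1)\beta_j\leq3\Lambda\beta_j$.
\end{proof}

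\subsection{From the Cayley graph to the boundary}

The next proposition is proved by repeated subdivision, as is done for paths in
\cite{BM}, Proposition 3.2, and for disks in \cite{Ba}.

\begin{proposition}\label{sufficient}
If $\ddagger_k(r,n)$ holds, then $\partial G$ has $C_i(\Lambda)$ for all
$0\leq i\leq k$, where $\Lambda=4L^2/r$.
\end{proposition}

We argue by induction on $i$. Fix $0\leq i\leq k$ and assume $C_j(\Lambda)$ for
all $j<i$. One step of the subdivision is provided by the following lemma.

\begin{lemma}\label{step}
Let $0<t\leq1/\Lambda$ and $u=L^2t/r$. Let $f:S^i\to\partial G$ have image of
diameter at most $t$, and let $\xi$ be a point of this image. There are a
triangulation of $D^{i+1}$ and an extension of $f$ to its $i$-skeleton, with image
in $B(\xi,u)$, which sends the boundary of each $(i+1)$-simplex to a set of
diameter at most $t/2$.
\end{lemma}

\begin{proof}
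Note that $u\leq1/4$. Let $g$ be given by Lemma~\ref{zoom} for $\xi$ and $u$. By
(a), the image of $g\circ f$ has diameter at most $r/L$. Triangulate $S^i$ so
finely that $g\circ f$ sends each simplex to a set of diameter at most
$2^{-n/\lambda}$. Choose $x\in\Sigma_n$ under $g\xi$, and for each vertex $v$
choose $\varphi(v)\in\Sigma_n$ under $gf(v)$. By (\ref{compare}), $\varphi$ is a
simplicial map from $S^i$ to the $k$-skeleton of $P_\varepsilon(x,r)$.

By $\ddagger_k(r,n)$ and relative simplicial approximation \cite{Ze}, the
triangulation of $S^i$ extends to a triangulation $T$ of $D^{i+1}$ over which
$\varphi$ extends to a simplicial map $T\to P_\theta(x,R)$. Put $F=g\circ f$ on
$S^i$. For each interior vertex $v$, use (H3) to choose $F(v)\in\partial G$ with
$\varphi(v)$ under $F(v)$. Thus $\varphi(v)$ lies under $F(v)$ for every vertex of
$T$. By (\ref{compare}), the part of any simplex on which $F$ is defined has image
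of diameter at most
\[ L\theta+2\cdot2^{-n/\lambda}\leq2L\theta . \]
Moreover
\[
(3\Lambda)^i\cdot2L\theta\leq
\Bigl(\frac{12L^2}{r}\Bigr)^k\,2L\,\Bigl(\frac r{16L^4}\Bigr)^{k+1}
\leq\frac r{8L^3}.
\]
So Lemma~\ref{extend} extends $F$ to $T^{(i)}$, in such a way that the boundary of
each $(i+1)$-simplex has image of diameter at most $r/(8L^3)$.

By (\ref{compare}) all vertices are sent within $LR=1/(4L)$ of $g\xi$. Hence the
image of $F$ lies in $B(g\xi,1/L)$. By (b), the extension $g^{-1}\circ F$ of $f$
has image in $B(\xi,u)$. By (c), it sends the boundary of each $(i+1)$-simplex to
a set of diameter at most $Lu\cdot r/(8L^3)=t/8$.
\end{proof}

\begin{proof}[End of proof of Proposition \ref{sufficient}]
Let $f:S^i\to\partial G$ have image of diameter $t$, with $0<t\leq1/\Lambda$, and
put $u=L^2t/r$. Call $D^{i+1}$ the cell of level $0$. Suppose that an extension
$F$ of $f$ is defined on the boundaries of the cells of level $m$, and sends each
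of them to a set of diameter at most $2^{-m}t$. Apply Lemma~\ref{step} to each of
these cells, with $2^{-m}t$ in place of $t$. The $(i+1)$-simplices so obtained are
the cells of level $m+1$.

This defines $F$ on the union $N$ of the boundaries of all cells. If $\Delta$ is a
cell of level $m$, then $F(\Delta\cap N)$ lies in a ball of radius
$\sum_{j\geq m}2^{-j}u$. So its closure $Q_\Delta$ has diameter at most
$4\cdot2^{-m}u$.

A point $p\notin N$ lies in exactly one cell $\Delta_m$ of each level $m$, and
these cells are nested. Let $F(p)$ be the unique point of
$\bigcap_mQ_{\Delta_m}$. Then $F(\Delta)\subset Q_\Delta$ for every cell $\Delta$.
For any $p\in D^{i+1}$, the cells of level $m$ which contain $p$ form a
neighborhood of $p$, and $F$ sends this neighborhood within $4\cdot2^{-m}u$ of
$F(p)$. Hence $F$ is continuous. Its image has diameter at most $4u=\Lambda t$,
which proves $C_i(\Lambda)$.
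\end{proof}

\subsection{From the boundary to the Cayley graph}

\begin{proposition}\label{necessary}
If $\partial G$ is locally $k$-connected, then $\ddagger_k(r,n)$ holds for some
$r$ and all large $n$.
\end{proposition}

\begin{proof}
By Theorem~\ref{main} there is $\Lambda$ such that $\partial G$ has
$C_i(\Lambda)$ for all $i\leq k$. Choose a power $r$ of $1/2$ with
\[ \gamma:=(3\Lambda)^{k+1}\cdot4Lr\leq R/L . \]
Then take $n$ so large that
\[ \beta:=(3\Lambda)^k\,L\varepsilon\leq\theta/L . \]
In particular $\varepsilon\leq\theta$ and $\beta\leq r$.

Let $x\in\Sigma_n$ and let $A$ be the $k$-skeleton of $P_\varepsilon(x,r)$. For
each vertex $y$ of $A$ choose $F(y)\in\partial G$ with $y$ under $F(y)$. By
(\ref{compare}) and Lemma~\ref{extend}, $F$ extends to $A$ so that every simplex
has image of diameter at most $\beta$. The set $F(A)$ lies within
$Lr+\beta\leq2Lr$ of $F(x)$.

Let $T$ be the cone on $A$, and send its apex to $F(x)$. By Lemma~\ref{extend}
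with $i=k+1$, the map $F$ extends to $T$, with image within $\gamma$ of $F(x)$.
Subdivide $T$ so finely that all simplices have images of diameter at most
$2^{-n/\lambda}$. For each vertex $w$ of the subdivision choose
$\psi(w)\in\Sigma_n$ under $F(w)$. By (\ref{compare}), $\psi$ is a simplicial map
to $P_\theta(x,R)$. Since $T$ is a cone, $\psi|_A$ is null-homotopic there.

It remains to compare $\psi|_A$ with the inclusion. Let $\tau$ be a simplex of
$A$. Its vertices, and the points $\psi(w)$ for $w\in\tau$, all lie under points
of $F(\tau)$. As $\diam F(\tau)\leq\beta$, inequality (\ref{compare}) shows that
together they span a simplex of $P_\theta(x,R)$. The linear homotopy in these
simplices joins $\psi|_A$ to the inclusion of $A$.
\end{proof}

\subsection{End of the proof of Theorem \ref{algo}}

The first part follows from Propositions \ref{sufficient} and \ref{necessary}.

For the second part, compute $\delta$ as in \S\ref{prelim}. The word problem of
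$G$ can then be solved, so the sets $\Sigma_n$ and the Gromov products on them can
be computed. All the numbers compared in Definition~\ref{ddag} are rational powers
of $2$. Hence the finite complexes $P_\varepsilon(x,r)$ and $P_\theta(x,R)$ can be
constructed. By \cite{Ze}, an inclusion $A\subset B$ of finite simplicial
complexes is null-homotopic if and only if it extends simplicially to some
subdivision, relative to $A$, of the cone on $A$. Such extensions can be
enumerated.

The algorithm searches in parallel over all pairs $(r,n)$ with
$\varepsilon\leq\theta$. It halts when, for one pair, it has found such an
extension for every $x\in\Sigma_n$. By the first part, this happens exactly when
$\partial G$ is locally $k$-connected.

\section{Other consequences}

\begin{proof}[Proof of Corollary \ref{anr}]
The dimension of $\partial G$ is at most that of a Rips complex of $G$ with
parameter large compared to $\delta$ (see \cite{BM}). So an upper bound $k$ for it
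can be computed from the presentation. A compact metric space of dimension at most
$k$ is an ANR if and only if it is locally $k$-connected (\cite{Hu}, Chapter V).
With Theorem~\ref{algo} this gives the algorithm. With Theorem~\ref{main} it shows
that $\partial G$ is an ANR when all the spaces $\partial G\sm\{\xi\}$ are
contractible.

Conversely, an ANR is locally $j$-connected for every $j$. So if $\partial G$ is
an ANR, then $\partial G\sm\{\xi\}$ is $j$-connected for every $j$, by
Theorem~\ref{main}. This space is open in an ANR, so it is itself an ANR and has
the homotopy type of a CW complex. It is therefore contractible.
\end{proof}

Part of Theorem~\ref{main} survives for groups which are not hyperbolic. Let a
group $G$ act by homeomorphisms on a compact metric space $M$. A point
$\eta\in M$ is a {\em conical limit point} if there are $g_n\in G$ and distinct
points $\xi,\zeta\in M$ such that $g_n\eta\to\xi$, while $g_n$ converges to
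$\zeta$ uniformly on compact subsets of $M\sm\{\eta\}$.

\begin{proposition}\label{conical}
Suppose that $M$ is a locally connected continuum, and that
$\pi_i(M\sm\{\zeta\},\xi)$ has cardinality less than $2^{\aleph_0}$ for all
$\xi\neq\zeta$ and $1\leq i\leq k$. Then $M$ is locally $k$-connected at every
conical limit point.
\end{proposition}

\begin{proof}
Let $\eta$, $g_n$, $\xi$ and $\zeta$ be as above, and let $W$ be an open
neighborhood of $\eta$. Proposition~\ref{baire} gives a path connected open
neighborhood $U$ of $\xi$ and a compact set $K$ with
$U\subset K\subset M\sm\{\zeta\}$, such that all maps $S^i\to U$ with $i\leq k$
are null-homotopic in $K$. For large $n$ we have $g_n\eta\in U$ and
$g_n(M\sm W)\cap K=\emptyset$. Then $g_n^{-1}U$ is a neighborhood of $\eta$, and
its spheres of dimension at most $k$ are null-homotopic in
$g_n^{-1}K\subset W$.
\end{proof}

\begin{remark}
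A connected Bowditch boundary of a relatively hyperbolic group is locally
connected \cite{DH}, and all its points except the countably many parabolic ones
are conical. So Proposition~\ref{conical} applies to these boundaries. It gives no
information at the parabolic points.
\end{remark}

\end{document}
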